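\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\opt}{\ensuremath{\text{\textsc{Opt}}}}
\newcommand{\lru}{\ensuremath{\text{\textsc{Lru}}}}
\newcommand{\far}{\ensuremath{\text{\textsc{Far}}}}
\newcommand{\alg}{\ensuremath{\text{\textsc{Probe}}}}
\newcommand{\tor}[1]{H\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Deterministic Paging on Directed Access Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the access graph model of paging, the requests form a walk in a known
graph. The goal is an efficient online algorithm whose competitive ratio is
close to the best possible ratio for that graph. Such deterministic
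algorithms have been known for undirected graphs since the early 1990s. For
directed graphs they were known only for a restricted family of structured
programs.

We give a deterministic polynomial-time algorithm whose strict competitive
ratio is optimal up to a constant factor on every directed access graph of
bounded degree. On an arbitrary directed graph it is optimal up to a factor
$O(\log k)$, where $k$ is the number of page slots, and its ratio is constant
whenever the optimal ratio is. For bounded degree we also determine the
optimal ratio, up to a constant factor, as the sum of two combinatorial
parameters of the graph. Whether a constant factor can be achieved in
polynomial time for unbounded degree remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Paging Problem and Competitive Analysis}

A paging algorithm keeps at most $k$ pages in memory and serves a sequence of
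page requests. A request to a page outside memory is a \emph{fault}: the page
must be loaded, and another one may have to be evicted. An online algorithm
chooses its evictions without seeing later requests. Let $A(\sigma)$ be the
number of faults of $A$ on the sequence $\sigma$, starting from an empty
memory, and let $\opt(\sigma)$ be the offline minimum.

The algorithm is \emph{strictly $r$-competitive} if
$A(\sigma)\le r\cdot\opt(\sigma)$ for all $\sigma$. It is
\emph{asymptotically $r$-competitive} if this holds up to an additive term
independent of $\sigma$. Sleator and Tarjan~\cite{ST85} proved that the best
deterministic ratio is $k$, and that Least Recently Used (\lru) attains it.

\subsection{Locality of Reference}

A given program can produce only some request sequences. Borodin, Irani,
Raghavan and Schieber~\cite{BIRS95} describe these by an \emph{access graph}
$G$ on the pages, and admit only the sequences that are walks in $G$. Write
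$r_A(G,k)$ for the strict ratio of $A$ on these sequences. Write
$r^\infty(G,k)$ for the infimum of the asymptotic ratios of all deterministic
online algorithms, whatever their running time.

The main algorithmic problem in this model is to approach $r^\infty(G,k)$ by
a \emph{uniform} algorithm, which reads $G$ and $k$ and spends polynomial time
on each request. As in Fiat and Mendel~\cite{FM06}, such an algorithm is
\emph{very strongly competitive} on a class of graphs if
$r_A(G,k)=O(r^\infty(G,k)+1)$ for all graphs in the class and all $k$. The
strict ratio on the left prevents the algorithm from hiding an exponential
computation in the additive term.

\subsection{Directed Access Graphs}

Jumps and pointers have a direction, so the natural access graph of a program
is directed. Fiat and Mendel~\cite{FM06} close their paper by asking whether
the directed model has a very strongly competitive algorithm, or whether the
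problem is computationally hard. We study this question for deterministic
algorithms. From now on $G$ is directed, and $d\ge1$ bounds the sum of the
in-degree and the out-degree of each vertex.

Put $r=r^\infty(G,k)+1$. We present a uniform deterministic algorithm, \alg,
with
\[
 r_{\alg}(G,k)=O\bigl(r+\min\{d,r\}\cdot\min\{r,\log (k+1)\}\bigr).
\]
This bound and its proof give the following.
\begin{enumerate}
\item \emph{\alg\ is very strongly competitive on all directed graphs of
bounded degree.} Its ratio is $O(dr)$.
\item \emph{On every directed graph its ratio is $O(r\log (k+1))$ and also
$O(r^2)$.}
\item \emph{For bounded degree, $r=\Theta(\nu+\log\beta)$.} The parameters
$\nu$ and $\beta$ are defined in Section~\ref{sec:prelim} from the strongly
connected subgraphs of $G$.
\end{enumerate}
We do not obtain a constant factor for unbounded degree.

Two features of directed graphs shape the proof. A connected undirected graph
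can be trimmed to exactly $k+1$ vertices and remain connected. A strongly
connected graph in general cannot, so our lower bounds must work against an
algorithm that is missing many pages at once. Also, a page is useful to the
adversary only if it can be both reached and left without touching the pages
that the adversary wants to avoid. The two conditions are governed by two
different dominator trees.

\subsection{Related Work}

For undirected graphs, Borodin et al.~\cite{BIRS95} proved that their
algorithm \far\ is within a factor $O(\log k)$ of optimal. Irani, Karlin and
Phillips~\cite{IKP96} reduced this factor to a constant. Fiat and
Karlin~\cite{FK95} gave a randomized counterpart and a second deterministic
algorithm. Fiat and Mendel~\cite{FM06} obtained the same guarantees with
\emph{truly online} algorithms, which are not given the graph.

The closest result to ours is also in~\cite{IKP96}: an algorithm that is
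optimal up to a constant factor on structured program graphs, which are
directed cycles joined in a tree-like way. We know of no earlier nontrivial
deterministic guarantee relative to $r^\infty(G,k)$ for all directed graphs,
or for all those of bounded degree.

Our parameter $\nu$ adapts the vine decompositions of~\cite{BIRS95}. The term
$\log\beta$ plays the role of the logarithmic lower bounds
in~\cite{IKP96,FK95}. The plan of first dealing with the branching vertices
and then bisecting the remaining paths is taken from~\cite{FK95,FM06}.
Combining dominators and post-dominators into one preorder comes from
Agrawal's work on test coverage~\cite{Agr94}. We use two results from graph
theory: the low-high orders of Georgiadis and Tarjan~\cite{GT16}, and the
bounds of Daligault and Thomass\'e~\cite{DT09} on trees with many leaves.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base 2, and paths are directed and simple.

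Cut the request sequence greedily into \emph{phases}, each a longest possible
segment with at most $k$ distinct pages. A page requested in a phase is
\emph{new} if it was not requested in the preceding phase.

\begin{lemma}[\cite{FKLMSY91}]\label{lem:phases}
If the $i$th phase has $g_i$ new pages, then $\opt(\sigma)\ge\frac12\sum_i g_i$.
\end{lemma}

A \emph{host} is a strongly connected subgraph $H$ of $G$ with a root $s$ and
$k+e$ vertices, where $e\ge1$. We call $e$ its \emph{excess}. A \emph{loop} is
a closed walk through $s$.

A vertex $x$ \emph{dominates} $y$ if it lies on every path from $s$ to $y$,
and \emph{post-dominates} $y$ if it lies on every path from $y$ to $s$. Each
of these is the ancestor relation of a tree rooted at $s$. We say that $x$ is
\emph{necessary} for $y$ if it lies on every loop through $y$. This happens
exactly when $x$ dominates or post-dominates $y$. Necessity is a preorder. An
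\emph{antichain} is a set in which no vertex is necessary for another.

For $Y\subseteq V(H)\setminus\{s\}$, let $\tor{Y}$ be the graph on
$Y\cup\{s\}$ with an arc $ab$, $a\ne b$, whenever $H$ has a path from $a$ to
$b$ with no inner vertex in $Y$.

\begin{definition}
A \emph{vine system} is a partition of a set $Y\subseteq V(H)\setminus\{s\}$
into nonempty sequences $(x_1,\dots,x_n)$, such that $s,x_1,\dots,x_n,s$ and
its reverse are both walks in $\tor{Y}$. Its \emph{value} is the sum of
$\log(n+1)$ over the sequences. If all the sequences are singletons, $Y$ is a
\emph{leaf set} and the value is $|Y|$.

Let $\nu=\nu(G,k)$ be the least number $\nu\ge1$ such that every vine system
in every host of excess $e$ has value at most $\nu e$.
\end{definition}

\begin{definition}
A set $R\subseteq V(H)$ is \emph{$u$-sparse} if each of its vertices has at
most $u$ dominators in $R$ and at most $u$ post-dominators in $R$.

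Let $\beta=\beta(G,k)$ be the least number $\beta\ge2$ such that every
$u$-sparse set in every host of excess at most $u$ has size at most $\beta u$.
\end{definition}

Clearly $\beta\le k+1$. Both parameters give lower bounds. Call a loop in a
host of excess $e$ a \emph{period} if it misses at least $e$ vertices. After
filling its memory, an offline algorithm can serve each period with at most
$e$ faults. So if an adversary can always force $ce$ faults in a period, then
$r^\infty(G,k)\ge c$.

\begin{lemma}\label{lem:nu}
$\nu\le 2r^\infty(G,k)+3$.
\end{lemma}
\begin{proof}
Take a vine system on $Y$ of value $\Psi_0\ge e$. A vertex of $Y$ is
\emph{fresh} until it is requested in the current period. The fresh vertices
of each sequence will remain consecutive. Let $\Psi$ be the sum of $\log(f+1)$
over the sequences, where $f$ is the number of fresh vertices of the sequence.

In one step the adversary picks a page $z$ of $H$ outside memory and a path
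from $s$ to $z$. If the path meets $Y$, let $x$ be its last vertex in $Y$. The
adversary replaces the part before $x$ by a walk along the sequence of $x$,
from the end that leaves more fresh vertices. It walks to $z$ in this way, and
returns to $s$ by the symmetric rule. Each of the two walks reduces $f+1$ by a
factor of at most 2 in a single sequence. So the step forces a fault and
lowers $\Psi$ by at most 2.

After $\lfloor(\Psi_0-e)/2\rfloor$ steps there are still at least $\Psi\ge e$
fresh vertices. Hence $r^\infty(G,k)\ge\lfloor(\Psi_0-e)/2\rfloor/e$.
\end{proof}

\begin{proposition}[\cite{GT16}]\label{prop:lowhigh}
The dominator tree has a preorder numbering with the following property. Every
vertex $v$ can be reached from $s$ by a path that uses only vertices $\le v$,
and also by a path that uses only vertices $\ge v$ and dominators of $v$.
\end{proposition}

This is a low-high order, and the two paths are those of the two spanning
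trees in~\cite[Section~2]{GT16}. In the second tree, the inner vertices of the
path to a vertex $a$ from its immediate dominator are greater than $a$ and are
not dominated by $a$. They therefore come after every vertex that $a$
dominates.

\begin{lemma}\label{lem:beta}
$\log\beta=O(r^\infty(G,k)+1)$.
\end{lemma}
\begin{proof}
Let $R$ be $u$-sparse in a host $H$ of excess $e\le u$. The dominators of a
vertex form a chain, so every vertex of $H$ has at most $u$ dominators in $R$.
The same holds for post-dominators. Take the orders given by
Proposition~\ref{prop:lowhigh} for $H$ and for its reverse. Let $F$ be the set
of vertices of $R$ not yet requested in the period. The adversary repeats the
following step while $|F|\ge100u$.

Split the first order into ten intervals, called rows, and the second into ten
intervals, called columns, each with at most $0.11|F|$ vertices of $F$. Some
row and some column have at least $e/100$ pages outside memory in common. The
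vertices of $F$ in neither of the two fall into four quadrants, according to
their side of the row and their side of the column. One quadrant has at least
$0.19|F|$ vertices.

The adversary visits each of the missing pages in the intersection of the row
and the column. It uses an outward path that avoids the quadrant's side of the
row, and a return path that avoids the quadrant's side of the column. By
Proposition~\ref{prop:lowhigh} this is possible, except that an outward path
may use dominators that precede the row, and a return path may use
post-dominators that precede the column. Descendants are consecutive in a
preorder numbering. So all the former dominate the first vertex of the row,
and all the latter post-dominate the first vertex of the column. Thus at least
$0.19|F|-2u\ge|F|/6$ vertices stay in $F$.

Each step forces $e/100$ faults. There are at least $\log_6(|R|/100u)$ steps,
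and the last one leaves more than $e$ vertices in $F$. Hence
$r^\infty(G,k)\ge\frac1{100}\log_6(|R|/100u)$.
\end{proof}

\section{A Deterministic Algorithm}\label{sec:alg}

Within a phase, \alg\ plays the following game against the request sequence.

\begin{definition}
Fix an integer $h\ge1$, a set $V$ with $k<|V|\le k+h$ that induces a strongly
connected graph $G[V]$, and a root $s\in V$. A vertex set $M$ is \emph{legal}
if $s\in M$, $G[M]$ is strongly connected, and $|M\setminus V|\le h$.

A position of the \emph{probing game} is a legal set $M$, whose vertices are
called \emph{marked}. In one move the player \emph{probes} a set
$Z\subseteq V$ at a cost of $|Z|+h$. The adversary replies with a legal set
$M'\supseteq M$ such that $|Z\setminus M'|\le h$.
\end{definition}

The \emph{current graph} $H=G[V\cup M]$ is a host of excess at most $2h$. So
its vine systems have value at most $2\nu h$, and for $u\ge2h$ its $u$-sparse
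sets have size at most $\beta u$.

The next two lemmas are proved in Sections~\ref{sec:targets}
and~\ref{sec:clear}. Neither construction needs to know $\nu$ or $\beta$.

\begin{lemma}\label{lem:targets}
One can construct a set $R\subseteq V$ of size at most $\beta^{O(1)}h$ such
that every legal $M$ with $|R\setminus M|\le4h$ has
$|V\setminus M|\le\beta^{O(1)}h$.
\end{lemma}

\begin{lemma}\label{lem:clear}
For any $R\subseteq V$ and from any position, the player can reach a position
with $|R\setminus M|\le4h$ at a cost of
$O\bigl(h\nu+h\min\{d,\nu\}\log(2+|R|/h)\bigr)$.
\end{lemma}

Our strategy starts from $M=\{s\}$. It applies Lemma~\ref{lem:clear} to the
set given by Lemma~\ref{lem:targets}, and then applies it again to the set of
all unmarked vertices of $V$. It ends with $|V\setminus M|\le4h$ and costs
$O(h\Lambda)$, where
\[ \Lambda=\nu+\min\{d,\nu\}\log\beta. \]
The cost bound also covers an interrupted play, since the adversary can
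complete any play by marking all of $V$.

\paragraph{Algorithm \alg.}
We let the algorithm load and evict pages at any time, and we count loads. In
the first phase it loads pages on demand. Every later phase starts with the
$k$ pages of the previous phase in memory. Let $W$ consist of these pages and
the $g$ new pages requested so far, so that $|W|=k+g$. To \emph{withhold} a
set $Z\subseteq W$ is to keep $W\setminus Z$ in memory, removing each page
from $Z$ when it is requested.

\begin{description}
\item[Subphase I:] Run \lru\ up to and including its first fault on a page of
the previous phase. Since the last request to that page, the sequence has
traced a closed walk with more than $k$ distinct pages. Let $V\subseteq W$ be
the vertex set of this walk.

\item[Subphase II:] Let $h$ be the least power of two with $h\ge g$. If
$h\ge k$, go to Subphase~III. Otherwise withhold any $h+1$ pages of $V$ until
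one of them is requested, and let it be the root $s$. Let $\Pi$ consist of
$h+1$ vertices with the shortest distances to $s$ in $G[V]$. Play the strategy
above, carrying out a probe of $Z$ as follows.
\begin{enumerate}
\item If $|Z\setminus M|>h$, withhold $Z\setminus M$ until only $h$ of its
pages remain withheld.
\item Withhold $\Pi$ until one of its pages is requested.
\item Add to $M$ all the pages requested during this probe, together with a
path inside $\Pi$ from the last of them to $s$.
\end{enumerate}
Whenever $g$ exceeds $h$, abandon the play and restart this subphase with the
same $V$. When a play ends, go to Subphase~III.

\item[Subphase III:] Evict all the pages not yet requested in this phase, and
from then on load pages on demand.
\end{description}

The phase may end during any subphase. The algorithm then makes its memory
equal to the set of pages requested in the phase.

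\subsection*{Competitive Analysis}

Before each request of Subphase~II we have $g\le h$, and at least $h+1$ pages
are withheld. So there is always room for the requested page. The requests
made during a probe form a walk that starts in $M$, and the added path leads
it back to $s$. Also $|W\setminus V|<h$. Hence step~3 is a legal reply in the
game.

Every load in a phase is either the first load of a new page or reverses an
eviction made in one of the subphases. Let $g$ now be the total number of new
pages in the phase. Subphase~I makes at most $g+1$ evictions. A play with
parameter $h$ makes $O(h\Lambda)$ evictions. The values of $h$ are distinct
powers of two below $2g$, so Subphase~II makes $O(g\Lambda)$ evictions. When a
play ends, the pages of $W$ not requested in the phase lie in
$(W\setminus V)\cup(V\setminus M)\cup\Pi$. So Subphase~III makes $O(h)$
evictions, and this is also true if $h\ge k$.

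The phase therefore costs $O(g\Lambda)$. With Lemmas~\ref{lem:phases},
\ref{lem:nu} and~\ref{lem:beta}, and the implementation in
Section~\ref{sec:impl}, we obtain our main result.

\begin{theorem}\label{thm:main}
\alg\ is a uniform deterministic algorithm. For every directed access graph
$G$ of degree at most $d$ and every $k$,
\[
 r^\infty(G,k)+1=\Omega(\nu+\log\beta)
 \qquad\text{and}\qquad
 r_{\alg}(G,k)=O\bigl(\nu+\min\{d,\nu\}\log\beta\bigr),
\]
with absolute constants. In particular, \alg\ is very strongly competitive on
directed graphs of bounded degree, and it is within a factor $O(\log(k+1))$ of
optimal on all directed graphs.
\end{theorem}

\section{Proof of Lemma~\ref{lem:targets}}\label{sec:targets}

We first cover most of $V$ by a few paths. Then we locate on each path the
long pieces that the adversary can bypass.

\begin{proposition}\label{prop:fewpaths}
One can find at most $8\beta$ paths in $G[V]$ that together cover all but at
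most $2\beta h$ vertices of $V$.
\end{proposition}
\begin{proof}
We work in $G[V]$. Call a vertex \emph{heavy} if it is necessary for more than
$2h$ vertices, and \emph{light} otherwise. The topmost light dominator of a
vertex is necessary for all its light dominators, and likewise for
post-dominators. So the light vertices form a $2h$-sparse set, and there are
at most $2\beta h$ of them.

Choose an antichain $Z$ of heavy vertices such that every heavy vertex is
necessary for a member of $Z$. One vertex from each maximal class of heavy
vertices in the preorder will do. A path from $s$ to each $z\in Z$ and a path
back cover all the heavy vertices. It remains to show that $|Z|\le4\beta$.

By symmetry, assume that at least half of the members $z$ of $Z$ dominate a
set $Y_z$ of $h$ vertices. No vertex is dominated by two members of $Z$. So
these sets are disjoint, and the dominators of $y\in Y_z$ in their union all
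lie in $Y_z$. For $z'\ne z$, every path from $y$ to $Y_{z'}$ passes through
$z'$. So if a vertex of $Y_{z'}$ post-dominates $y$, then $z'$ does too, and
this can hold for only one $z'$. The union is therefore $2h$-sparse, and
$h|Z|/2\le2\beta h$.
\end{proof}

Call a loop in $G$ \emph{cheap} if it makes at most $2h$ visits to vertices
outside $V$, counted with multiplicity. Every vertex of a legal set $M$ lies
on a cheap loop inside $M$.

For an integer $N\ge1$ put $u=9Nh$. Let $P$ be one of the paths of
Proposition~\ref{prop:fewpaths}. Its \emph{head} and \emph{tail} are its first
$u$ and last $u$ vertices, or all of $P$ if it is shorter. A subpath $I$ with
at least $u$ vertices is \emph{free} if each of the following four vertices
lies on a cheap loop that avoids $I$: some head vertex before $I$, some tail
vertex after $I$, and the two neighbors of $I$ on $P$.

Select disjoint free subpaths greedily, each time taking one that ends
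earliest. Every free subpath then contains the last vertex of a selected one.
Fix the least $N$ for which at most $N$ subpaths are selected on every $P$.

\begin{proposition}
$N\le\lceil\beta\rceil+3$.
\end{proposition}
\begin{proof}
Suppose that for $N=\lceil\beta\rceil+3$ some $P$ has $N$ disjoint free
subpaths. Add their $4N$ loops to $G[V]$. This gives a host of excess at most
$h+8Nh\le u$.

Discard the first and the last subpath. The others miss the head and the tail.
Let $I$ and $I'$ be two of them. If $I'$ precedes $I$, go to the head vertex
chosen for $I$, follow $P$ to the neighbor before $I$, and return to $s$. This
gives a loop that contains $I'$ and avoids $I$. If $I'$ follows $I$, use the
other two vertices chosen for $I$. Hence $u$ vertices from each remaining
subpath form a $u$-sparse set. This gives $N-2\le\beta$, a contradiction.
\end{proof}

Let $R$ contain the head and tail of each $P$, and all the vertices within
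distance $u$ along $P$ of the last vertex of a selected subpath. Then
$|R|=O(\beta Nu)=O(\beta^3h)$. Every free subpath contains at least $u$
vertices of $R$.

Let $M$ be legal with $|R\setminus M|\le4h<u$, and let $P$ have at least $2u$
vertices. Then $M$ contains a head vertex and a tail vertex of $P$. Consider
the maximal unmarked subpaths between these two. Each has fewer than $u$
vertices, since otherwise it would be free and would contain $u$ unmarked
vertices of $R$. Each lies on a loop of $G[V\cup M]$ that avoids the others.
So their union is $u$-sparse and has at most $\beta u$ vertices.

Every $P$ therefore has at most $(\beta+2)u$ unmarked vertices, and
\[ |V\setminus M|\le 2\beta h+8\beta(\beta+2)u=O(\beta^3h). \]
This proves Lemma~\ref{lem:targets}.\qed

\section{Proof of Lemma~\ref{lem:clear}}\label{sec:clear}

Section~\ref{sec:informal} explains the plan and Section~\ref{sec:lines}
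introduces the tools. Section~\ref{sec:proof} gives the strategy and its
analysis, apart from two combinatorial lemmas that are proved in
Section~\ref{sec:comb}.

\subsection{Informal Exposition}\label{sec:informal}

Suppose that the unmarked vertices form disjoint paths, each entered from $M$
and leading back to $M$. There are only $O(\nu h)$ such paths. Probing
$O(\nu h)$ evenly spaced vertices of $R$ therefore halves the unmarked part of
$R$. This already gives the bound for arbitrary degree, but it pays $\nu h$
for every halving.

To pay $\nu h$ only once, we reduce the number of paths to $O(dh)$ before each
halving. We cut the paths into pieces that can be entered only at their ends,
or left only at their ends, and we run a binary search on each piece. The
searches are paid for by a vine system.

The pieces must be recomputed as new vertices join the current graph. A new
arc spoils at most one current path or piece, but it may reveal many new cuts
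there. We bound all the cuts together by comparing them with a single
partition defined in the final graph.

\subsection{Preliminaries}\label{sec:lines}

A \emph{line} is an ordered set $D\subseteq V\setminus\{s\}$ together with a
loop of the current graph, called the \emph{tour}, that visits each vertex of
$D$ exactly once and in order. Intervals refer to this order. A set
$C\subseteq D$ is \emph{closed} in $H$ if every vertex of $D\setminus C$ lies
on a loop of $H$ that avoids $C$. An \emph{atom} is a minimal nonempty closed
set. An \emph{ear} is a maximal interval of $D\setminus M$.

\begin{proposition}\label{prop:closed}\
\begin{enumerate}
\item The set $D\setminus M$ is closed. Intersections of closed sets are
closed. A closed set stays closed when the graph grows.
\item Any union of maximal intervals of a closed set is closed. In particular,
any union of ears is closed.
\item The atoms are disjoint intervals, and a loop that meets an atom contains
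it.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part follows from the definition. For the second, let $I$ be a
maximal interval of a closed set $C$. Go to the predecessor of $I$ while
avoiding $C$, follow the tour to the successor of $I$, and return to $s$ while
avoiding $C$. (Use $s$ in place of a missing neighbor.) This loop contains $I$
and avoids $C\setminus I$. The first two parts show that atoms are disjoint
intervals. Finally, the part of an atom that a given loop misses is closed, so
it is empty or the whole atom.
\end{proof}

It follows that one vertex from each ear forms a leaf set, so there are at
most $2\nu h$ ears. It also follows that one \emph{representative} from each
atom forms an antichain.

\begin{definition}
Let $X\subseteq D$ be an antichain. An element $x$ of $X$, other than the
first and the last, is an \emph{entry} if some path from $s$ to $x$ avoids
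both neighbors of $x$ in the order of $X$. It is an \emph{exit} if some path
from $x$ to $s$ avoids both of them.

Scan $X$ from left to right. Select the first entry, then the first exit after
it, then the first entry after that, and so on. The selected elements are the
\emph{pivots} of $X$.
\end{definition}

A run of consecutive non-pivots contains no entry or contains no exit. These
two cases are exchanged by reversing all the arcs and the order of $D$, so we
will treat only the first.

\begin{proposition}\label{prop:sides}
Let $x_a,\dots,x_b$ be consecutive in $X$, with no entry strictly between
$x_a$ and $x_b$. For $a<j<b$, every path from $s$ to $x_j$ visits either
$x_a,x_{a+1},\dots,x_j$ or $x_b,x_{b-1},\dots,x_j$, in that order.
\end{proposition}
\begin{proof}
Before $x_j$ the path visits a neighbor of $x_j$, say $x_{j+1}$. If $j+1<b$,
then still earlier it visits a neighbor of $x_{j+1}$, which must be $x_{j+2}$.
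Continue in this way.
\end{proof}

The next two lemmas are proved in Section~\ref{sec:comb}.

\begin{lemma}\label{lem:cover}
One can find two families of $O(\nu h)$ paths in $G[V]$ that together cover
$V$, such that the paths within each family are disjoint.
\end{lemma}

\begin{lemma}\label{lem:pivots}
An antichain on a line has $O(\nu h)$ pivots.
\end{lemma}

For an ear $I$, let $X(I)$ be a set of representatives of the atoms in $I$.
Let $Z(I)$ consist of the first two and last two elements of $X(I)$, and of
each pivot of $X(I)$ with its two neighbors. A \emph{stretch} of $I$ is a
maximal run $x_1,\dots,x_n$ of elements of $X(I)\setminus Z(I)$. It is preceded
by two elements $x_{-1},x_0$ of $Z(I)$ and followed by two elements
$x_{n+1},x_{n+2}$ of $Z(I)$. None of $x_0,\dots,x_{n+1}$ is a pivot.

\begin{lemma}\label{lem:stretch}
Every stretch has the following properties.
\begin{enumerate}
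\item Its elements in any closed set are consecutive.
\item Some path from $x_{n+1}$ to $x_0$ visits $x_n,\dots,x_1$ in this order
and contains no vertex of $D$ outside the interval $[x_{-1},x_{n+2}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that none of $x_0,\dots,x_{n+1}$ is an entry. By
Proposition~\ref{prop:sides}, a loop through $x_j$ contains all of the stretch
on one side of $x_j$. This proves the first part.

Take a path from $s$ to $x_0$ that avoids $x_{-1}$. By
Proposition~\ref{prop:sides} it visits $x_{n+2},x_{n+1},\dots,x_0$ in this
order. Suppose that between $x_{j+1}$ and $x_j$, where $0\le j\le n$, it visits
a vertex $z\in D$ outside $[x_{-1},x_{n+2}]$. We can reach $z$ while avoiding
$x_{-1},\dots,x_{n+1}$. If $z<x_{-1}$, use the tour. If $z>x_{n+2}$, use our
path up to $x_{n+2}$ and then the tour. Continuing from $z$ to $x_j$ along our
path shows that $x_j$ is an entry, a contradiction.
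\end{proof}

Suppose that a probe changes the current graph from $H$ to $H'$. Let $Q$ be an
interval whose unmarked part $U$ before the probe is a union of ears. An arc
from $V(H')\setminus V(H)$ to a vertex $w$ of $H$ \emph{disturbs} $Q$ if every
path from $s$ to $w$ in $H$ meets $U$. An arc from $w$ to
$V(H')\setminus V(H)$ disturbs $Q$ if every path from $w$ to $s$ in $H$ meets
$U$.

\begin{lemma}\label{lem:disturb}
Among disjoint intervals of this kind, an arc disturbs at most one. If $Q$ is
not disturbed, then every subset of $U$ that is closed in $H'$ is closed in
$H$.
\end{lemma}
\begin{proof}
Suppose that an arc into $w$ disturbs two intervals, with unmarked parts $U_1$
and $U_2$. Take a path from $s$ to $w$ in $H$, and say that its last vertex in
$U_1\cup U_2$ lies in $U_1$. Since $U_2$ is closed, that vertex can be reached
while avoiding $U_2$. Then so can $w$, a contradiction. Arcs out of $w$ are
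symmetric.

Let $C\subseteq U$ be closed in $H'$, and let $v\in D\setminus C$. Take a path
from $s$ to $v$ in $H'$ that avoids $C$. If it leaves $H$, let $w$ be the
vertex at which it last returns. Replace the part before $w$ by a path in $H$
that avoids $U$. Treating a return path in the same way gives a loop of $H$
through $v$ that avoids $C$.
\end{proof}

\subsection{The Proof}\label{sec:proof}

Put $\lambda=\log(2+|R|/h)$, and call the unmarked vertices of $R$
\emph{targets}. We treat the two families of Lemma~\ref{lem:cover} in turn. It
suffices to leave at most $2h$ targets on each family.

\subsubsection*{The Strategy}

The basic move is to \emph{thin} an ordered set with a parameter $T\ge h$. Let
$w$ be the number of targets in the set. If $w\le8T$, we probe them all. At
most $h$ of them remain, and the set is \emph{finished}. Otherwise we probe
every $\lfloor w/8T\rfloor$-th target. Either move costs $O(T)$.

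In the second case, an interval with $j$ probed vertices has at most
$(j+1)w/8T$ targets. At most $h$ probed vertices stay unmarked. So after the
reply,
\begin{equation}\label{eq:thin}
\text{any $3T$ disjoint unmarked intervals contain at most $w/2$ targets in total.}
\end{equation}

\paragraph{Stage 1.}
Order the vertices of the family path by path, and probe the endpoints of all
the paths. Call an unmarked vertex \emph{loose} if its path has no marked
vertex before it, or none after it. From now on the loose vertices form at
most $h$ intervals, since each such interval contains an unmarked endpoint.
Thin the current set of loose vertices with $T=h$ until it is finished.
By~\eqref{eq:thin}, this stage costs $O(\nu h+h\lambda)$.

Let $D$ be the set of vertices of the family that are now unmarked and not
loose. They form subpaths with a marked neighbor at each end. Joining these
subpaths through $M$ shows that $D$ is a line. We keep $D$ fixed, and we stop
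as soon as it is finished.

\paragraph{Stage 2.}
Set $T=h$ and thin $D$ repeatedly. Double $T$ whenever a reply leaves more
than $3T$ ears. If $T\ge4(d+1)h$, go to Stage~3 and keep this value of $T$.

There are at most $2\nu h$ ears, so $T=O(h\min\{d,\nu\})$ throughout.
By~\eqref{eq:thin}, every move halves the number of targets or doubles $T$.
The stage costs $O(T\lambda)$ for the final $T$. It remains to give a Stage~3
of cost $O(\nu h+T\lambda)$.

\paragraph{Stage 3.}
We maintain disjoint intervals of $D$ called \emph{vines}. Each has marked
neighbors on both sides and a sequence of distinguished vertices, its
\emph{knots}. A vine is \emph{live} from its creation until it is disturbed or
completely marked. An ear is \emph{raw} if it does not lie in a live vine.
Initially there are no vines. We repeat the following \emph{pass}.

\begin{enumerate}
\item Thin $D$ with parameter $T$.
\item Probe the union of the sets $Z(I)$ over all raw ears $I$. A raw ear
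\emph{fails} if it is disturbed in this probe or if some vertex of $Z(I)$
stays unmarked. In every other raw ear, consider each stretch $x_1,\dots,x_n$
that still has an unmarked element. Make the open interval $(x_0,x_{n+1})$ a
vine, whose knots are the unmarked elements of the stretch.
\item While there are at least $T$ live vines, probe the set that consists of
a middle unmarked knot of each.
\end{enumerate}

At most $h$ vertices join the current graph, each with at most $d$ arcs. By
Lemma~\ref{lem:disturb}, the total number of disturbed vines and of raw ears
disturbed in step~2 is at most $dh$. This is the only use of the degree bound.

\begin{proposition}\label{prop:vines}
After step~2, all the unmarked vertices of a raw ear that did not fail lie in
new vines. In a live vine, every ear contains a knot, the unmarked knots are
consecutive, and there are at most two ears.
\end{proposition}
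\begin{proof}
Let $H$ be the graph in which $Z(I)$ was computed. By
Lemma~\ref{lem:disturb}, each ear left in $I$ is closed in $H$. So it contains
an element of $X(I)$, which must belong to a stretch. This proves the first
claim.

Applying Lemma~\ref{lem:disturb} to each later probe shows that any union of
ears in a live vine is closed in $H$. Thus each ear contains a knot. The
unmarked knots are consecutive by Lemma~\ref{lem:stretch}. If there were three
ears, the union of the outer two would contradict the same lemma.
\end{proof}

\subsubsection*{The Cost of Step 1}

At the end of a pass, each unmarked vertex of $D$ lies in a live vine, in an
ear that failed in this pass, or in a vine disturbed in step~2 or~3. By
Proposition~\ref{prop:vines}, these vertices are covered by at most
$2T+h+2dh\le3T$ of the ears that existed just after step~1.
By~\eqref{eq:thin}, the pass halves the number of targets. There are therefore
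$O(\lambda)$ passes, and step~1 costs $O(T\lambda)$ in total.

\subsubsection*{The Cost of Step 2}

Let $H^*$ be the current graph at the end of the stage, and let $X^*$ be a set
of representatives of all the atoms of $D$ in $H^*$. Partition $D$ into
\emph{cells}: each pivot of $X^*$ is a cell, and so is each maximal interval
without pivots. By Lemma~\ref{lem:pivots} there are $O(\nu h)$ cells.

\begin{proposition}\label{prop:cell}
One execution of step~2 probes $O(1)$ vertices of each cell.
\end{proposition}
\begin{proof}
We may assume that the cell $L$ contains no entry of $X^*$. By
Proposition~\ref{prop:sides},
\begin{equation}\label{eq:cell}
\text{if $x'<x<x''$ lie in $X^*\cap L$, then every path from $s$ to $x$ in $H^*$ meets $x'$ or $x''$.}
\end{equation}
Every current ear and every current atom is closed in $H^*$, and so contains
an element of $X^*$. Three ears inside $L$ would contradict~\eqref{eq:cell}.
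Hence $L$ meets at most four ears. Let $I$ be one of them.

Let $z'<z<z''$ be consecutive in $X(I)$, with their atoms $A',A,A''$ inside
$L$. We claim that $z$ is not an entry of $X(I)$. Otherwise some path $\pi$
from $s$ to $z$ in the current graph avoids $z'$ and $z''$. Closing $\pi$ by a
path that avoids $A'$ gives a loop that misses $z'$. So $\pi$ avoids $A'$, by
Proposition~\ref{prop:closed}. In the same way it avoids $A''$.

Take $x\in X^*\cap A$. If $x\ge z$, extend $\pi$ along the tour to $x$. If
$x<z$, close $\pi$ by the rest of the tour. The resulting loop contains $A$,
so $\pi$ itself passes through $x$. In both cases we reach $x$ while avoiding
$A'$ and $A''$, which contradicts~\eqref{eq:cell}.

So only the first two and the last two elements of $X(I)\cap L$ can be
entries. Since the pivots alternate, $L$ contains at most nine pivots of
$X(I)$, and hence $O(1)$ vertices of $Z(I)$.
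\end{proof}

We now count the pairs of a pass and a cell such that step~2 of the pass
probes a vertex of the cell. Every raw ear lies in an interval that we call a
\emph{source} of the pass. In the first pass the only source is $D$. In a later
pass, the sources are the ears that failed in the previous pass and the vines
disturbed since the previous step~2 began. There are at most $h+dh\le T$ of
them.

In each pass, at most $2T$ cells meet a source without being contained in it.
At most $h$ cells contain a probed vertex that stays unmarked. These account
for $O(T\lambda)$ pairs.

In every other pair, the cell lies inside a source and contains a vertex $z$
that is probed and marked in step~2 of that pass, say pass $p$. We claim that
no source of a pass $p'\ge p+2$ contains $z$. The raw ears of the passes after
$p$, and the vines made from them, avoid the marked vertex $z$. A vine created
in pass $p$ contains no vertex probed in that step. An older vine that is a
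source of pass $p'$ was live during pass $p$, and so was disjoint from the raw
ears of that pass. This proves the claim, so each cell occurs in at most two
pairs of this kind.

By Proposition~\ref{prop:cell}, the total number of vertices probed in step~2,
and the total cost of that step, are
\begin{equation}\label{eq:step2}
 O(\nu h+T\lambda).
\end{equation}

\subsubsection*{The Cost of Step 3}

Call a vine \emph{intact} if it is never disturbed. Let $Q_1,\dots,Q_m$ be the
intact vines in order of creation, and let $Q_i$ have $n_i$ knots. These vines
are disjoint, and $m$ is bounded by~\eqref{eq:step2}.

Consider a probe in step~3 with $N\ge T$ live vines. At least $N-dh-h\ge N/2$
of them are intact and have their probed knot marked. By
Proposition~\ref{prop:vines}, the number of unmarked knots in each of these
falls from $f$ to at most $\lfloor f/2\rfloor$. The total cost of step~3 is
therefore $O(\sum_i\log(n_i+1))$. The following proposition completes the
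proof of Lemma~\ref{lem:clear}.

\begin{proposition}
$\sum_i\log(n_i+1)\le2\nu h+4m$.
\end{proposition}
\begin{proof}
Let $Y$ be the set of all the knots of $Q_1,\dots,Q_m$. Suppose that $Q_i$ was
made from the stretch $x_1,\dots,x_n$ of an ear $I$. Its \emph{ends} are the
two elements of $x_0,\dots,x_{n+1}$ that immediately precede and follow its
knots.

The interval $[x_{-1},x_{n+2}]$ contains no knot of another intact vine.
Indeed, intact vines from earlier passes are disjoint from $I$. The knots of
the remaining ones are unmarked when $Q_i$ is created, and at that time all
the unmarked vertices of the interval lie in $Q_i$. So the tour and the path
of Lemma~\ref{lem:stretch} lead from one end of $Q_i$ to the other in both
directions, through its knots in order and through no other vertex of $Y$.

When $Q_i$ is created, the marked set contains its ends and contains no knot
of $Q_i,\dots,Q_m$. For each end choose a path from $s$ and a path to $s$
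inside this marked set. Call the last vertex of $Y$ on the first path and the
first vertex of $Y$ on the second path \emph{anchors}, if they exist. They are
knots of earlier vines.

Let $a_i$ be the number of anchors among the knots of $Q_i$, so that
$\sum_i a_i\le4m$. Let $K_i$ be a longest run of knots of $Q_i$ without an
anchor. Then $|K_i|+1\ge(n_i+1)/(a_i+1)$. Put $K=\bigcup_iK_i$.

We show by induction on $i$ that the ends of $Q_i$, and its knots outside
$K_i$, lie on loops of $H^*$ that avoid $K$. For an end, use the two chosen
paths, and use the induction hypothesis to connect their anchors to $s$. A
knot outside $K_i$ is joined in both directions to the end on its side of
$K_i$.

The nonempty runs $K_i$ therefore form a vine system in $H^*$, and
\[
 2\nu h\ \ge\ \sum_i\log(|K_i|+1)\ \ge\ \sum_i\bigl(\log(n_i+1)-a_i\bigr).
 \qedhere
\]
\end{proof}

\subsection{Proofs of the Combinatorial Lemmas}\label{sec:comb}

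\subsubsection*{Proof of Lemma~\ref{lem:cover}}

We maintain a strongly connected set $K$, initially $V$, and a set
$S\subseteq K$, initially $\{s\}$. Suppose that some proper subset $K'$ of $K$
is strongly connected and contains $S$. Grow $K'$ to $K$ by repeatedly adding
a path of missing vertices that is entered by an arc from the set built so far
and left by an arc to it. Remove the last of these paths from $K$, and add its
two points of attachment to $S$. The set $K$ remains strongly connected and
contains $S$. Repeat this for as long as possible.

Suppose that $t$ paths are removed. All of them are attached to the final $K$.
So one vertex from each forms a leaf set, and $t\le\nu h$. In the final $K$
take a minimal out-tree from $s$ and a minimal in-tree to $s$, each containing
$S$. Their union is strongly connected, so it spans $K$. Each tree has at most
$2t+1$ leaves, and so splits into at most $2t+1$ disjoint paths. The removed
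paths and the paths of the out-tree form one family. The paths of the in-tree
form the other.\qed

\subsubsection*{Proof of Lemma~\ref{lem:pivots}}

\begin{proposition}[{\cite[Theorems 1 and 2]{DT09}}]\label{prop:dt}
Consider a directed graph without self-loops, with a root of in-degree zero
and out-degree at least two, whose out-neighbors have no other in-neighbors.
Suppose that after the deletion of any one non-root vertex, all the others are
reachable from the root. Let $\ell$ be the maximum number of leaves in a
spanning out-tree. Then at most $6\ell$ vertices have in-degree at least
three. At most $24\ell$ vertices are \emph{nice}, meaning that they are
entered by an arc whose reverse is absent.
\end{proposition}

Let $Y\subseteq D$ be an antichain with elements $y_1<\dots<y_n$. For $1<i<n$,
call $y_i$ \emph{in-rich} if it has an in-neighbor in $\tor{Y}$ other than
$y_{i-1}$ and $y_{i+1}$. Define \emph{out-rich} in the same way. Entries of $Y$
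are in-rich and exits are out-rich. A set is \emph{reachable} if each of its
vertices has a path from $s$ that avoids the others. It is \emph{returnable}
if the same holds for paths to $s$. A set with both properties is a leaf set.

\begin{proposition}\label{prop:rich}
If $m$ elements of $Y$ are in-rich, then $Y$ has a reachable subset of size at
least $m/54$. If $m$ elements are out-rich, it has a returnable subset of that
size.
\end{proposition}
\begin{proof}
By symmetry we prove the first claim, and we assume $m\ge1$. From $\tor{Y}$
delete the arcs into $s$ and the arcs from $Y$ into out-neighbors of $s$. No
element of $Y$ dominates another, so Proposition~\ref{prop:dt} applies. All
the out-neighbors of $s$ are nice.

Let $y_i$ be in-rich and not an out-neighbor of $s$. Its in-neighbors include
$y_{i-1}$, because of the tour, and a vertex other than $y_{i\pm1}$. If
$y_{i+1}$ is also an in-neighbor, then $y_i$ has in-degree at least three.
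Otherwise $y_{i+1}$ is nice: it is either an out-neighbor of $s$ or entered by
the arc $y_iy_{i+1}$. Hence $m\le6\ell+2\cdot24\ell$. The leaves of a spanning
out-tree form a reachable set.
\end{proof}

It remains to obtain both properties on the same set. Let $X$ have $q$ pivots,
where we may assume that $q$ exceeds a large constant. We find a leaf set of
size $\Omega(q)$, which gives $q=O(\nu h)$.

Let $Y_0$ consist of the pivots selected as entries, together with their
neighbors in $X$. These pivots are entries of $Y_0$. So $Y_0$ has a reachable
subset of size $\Omega(q)$. Keep every seventh element of that subset, and
call the result $Y_1=\{y_1<\dots<y_n\}$. At least six elements of $Y_0$, and
hence two pivots selected as entries, lie strictly between $y_i$ and
$y_{i+1}$. So there is a triple $B_i$ strictly between $y_i$ and $y_{i+1}$
that consists of an exit of $X$ and its two neighbors.

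If at least half of $y_2,\dots,y_{n-1}$ are out-rich in $Y_1$, then $Y_1$ has
a returnable subset of size $\Omega(q)$. This subset is a leaf set.

Otherwise choose a set $J$ of $\Omega(q)$ indices $1<j<n$, any two differing
by at least two, such that $y_j$ is not out-rich in $Y_1$. The middle vertex
of each $B_j$ is an exit of $\bigcup_{j\in J}B_j$. So this union has a
returnable subset $Y_2$ of size $\Omega(q)$. We may assume that $Y_2$ has at
most one vertex in each triple.

We claim that $Y_2$ is also reachable. Let $y\in Y_2\cap B_i$. Take a path
$\pi$ from $s$ to $y_i$ that avoids the rest of $Y_1$, and continue along the
tour to $y$. The second part meets no other vertex of $Y_2$. Suppose that
$\pi$ contains a vertex $y'\in Y_2\cap B_j$ with $j\ne i$. Follow the tour from
$y_j$ to $y'$, and then follow $\pi$ to $y_i$. This gives an arc $y_jy_i$ in
$\tor{Y_1}$, although $|i-j|\ge2$ and $y_j$ is not out-rich. So $Y_2$ is
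reachable, and it is the required leaf set.\qed

\section{Implementation}\label{sec:impl}

The vertices for which $v\ne s$ is necessary are those outside the strong
component of $s$ in $H-v$. For $v\in D$, those of them that lie in $D$ form
the least closed set containing $v$. The atoms are the minimal sets of this
form. Entries, exits and disturbances are found by reachability tests. So is
the set $K'$ in Lemma~\ref{lem:cover}, by trying to delete each vertex of
$K\setminus S$. Cheap loops are found by shortest-path computations in $G$,
with weight one on the vertices outside $V$.

Every probe consumes at least one request. So \alg\ uses time polynomial in
$|G|$ per request, and polynomial space.

To obtain an algorithm that loads pages only on faults, simulate \alg. On a
fault with a full memory, evict a page that is absent from the simulated
memory when the simulation serves that request. This standard conversion makes
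no more faults than \alg\ makes loads.

\section{Concluding Remarks}

For directed access graphs of bounded degree, the deterministic competitive
ratio is $\Theta(\nu+\log\beta)$ up to an additive constant, and a uniform
algorithm attains it. The degree matters only for vertices that join the
current graph during a play. If $G$ has $k+1$ vertices there are none. One can
then run \alg\ with $d=1$, and the same conclusions hold for any degree.

Two questions remain.
\begin{enumerate}
\item Is there a very strongly competitive deterministic algorithm for all
directed graphs? With unbounded degree, one new page can disturb many ears at
once, and we pay $\nu h$ for each of the $O(\log\beta)$ halvings.

\item Is there a truly online, very strongly competitive algorithm for
directed graphs of bounded degree? As in~\cite[Section~1.5]{FM06}, one can run
\alg\ on the arcs seen so far, and jump to Subphase~III when a new arc
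appears. This preserves our bound on the asymptotic ratio, but it adds a term
$O(k|E(G)|)$.
\end{enumerate}

\end{document}
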